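\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb{H}}
\newcommand\KK{\mathbb{K}}
\newcommand\RR{\mathbb{R}}
\newcommand\fw{{\mathfrak{w}}}
\newcommand\sO{{\mathscr{O}}}
\newcommand\bd{\mathbf{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for the Heston obstacle problem]
{A Short Proof of Existence, Uniqueness, and Global Regularity for the Elliptic Heston Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

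\begin{abstract}
Perpetual American options in Heston's stochastic volatility model lead to an obstacle problem for an operator which loses its ellipticity on the boundary of the half-plane. A theorem of Daskalopoulos and Feehan provides a unique solution in a weighted $H^2$ space, on domains which may be unbounded and have corners. We give a short, self-contained proof of that theorem, with fewer hypotheses and a stronger estimate. It rests on two observations. The Heston bilinear form is coercive when the weight decays slowly in the horizontal direction, and one forward difference quotient bounds the gradient of a weak solution up to the degenerate boundary, corners included. No penalization, barrier function, or Schauder theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\sO$ be a domain, bounded or not, in the half-plane $\HH=\RR\times(0,\infty)$. Write $\Gamma_1=\partial\sO\cap\HH$ and let $\Gamma_0$ be the interior of $\partial\sO\cap\{y=0\}$ in the line $\{y=0\}$. This article concerns the obstacle problem
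\begin{equation}
\label{eq:Obstacle}
\min\{Au-f,\,u-\psi\}=0\quad\text{a.e. on }\sO,\qquad u=g\quad\text{on }\Gamma_1,
\end{equation}
for the Heston operator \cite{Heston},
\begin{equation}
\label{eq:A}
Av:=-\frac y2\left(v_{xx}+2\rho\sigma v_{xy}+\sigma^2v_{yy}\right)-\left(r-q-\frac y2\right)v_x-\kappa(\theta-y)v_y+rv.
\end{equation}
Nothing is imposed on $\Gamma_0$, where $A$ degenerates. When $f=0$, this is the pricing problem for a perpetual American option with payoff $\psi$. Our purpose is to give a simple proof of the main theorem of Daskalopoulos and Feehan \cite[Theorem 1.6]{DF}, according to which \eqref{eq:Obstacle} is uniquely solvable in a weighted Sobolev space. The following two assumptions hold until the end of \S\ref{sec:RegVI}.

\begin{assump}[Conditions on the coefficients]
\label{assump:Coeff}
The constants in \eqref{eq:A} satisfy $\sigma\ne0$, $|\rho|<1$, $\kappa,\theta,r>0$, and $b_1:=r-q-\kappa\theta\rho/\sigma=0$.
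\end{assump}

\begin{assump}[Conditions on the domain]
\label{assump:Domain}
There are $\delta_0,\delta_1,M_1>0$ with these properties.
\begin{enumerate}
\item The set $\Gamma_0$ is a non-empty, finite union of open intervals, and $\sO\cap\{y<\delta_0\}=\Gamma_0\times(0,\delta_0)$.
\item The set $\Gamma_1\cap\{y>\delta_0/2\}$ is covered by open sets $U_j\subset\HH$, each with a $C^2$ diffeomorphism $\Phi_j$ onto the unit disk which takes $U_j\cap\sO$ onto the half-disk $\{x>0\}$. The first and second derivatives of $\Phi_j$ and $\Psi_j:=\Phi_j^{-1}$ are bounded by $M_1$. Every point of $\sO\cap\{y>\delta_0/2\}$ at distance less than $\delta_1$ from $\Gamma_1$ lies in some $\Psi_j(B(0,1/2))$.
\end{enumerate}
\end{assump}

All of these conditions are in force in \cite[Theorem 1.6]{DF}; see \cite[Assumptions 1.1 and 2.5, Hypotheses 2.7 and 2.9]{DF}.

\subsection{Summary of main results}
We work in the spaces of \cite{DF}. Given $\gamma>0$, set
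\[
\fw(x,y):=y^{\beta-1}e^{-\gamma|x|-\mu y},\qquad \beta:=2\kappa\theta/\sigma^2,\qquad \mu:=2\kappa/\sigma^2.
\]
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\sO,\fw):=L^2(\sO,\fw\,dx\,dy)$. The spaces $H^1(\sO,\fw)$ and $H^2(\sO,\fw)$ consist of the functions with weak derivatives for which the respective norms
\begin{align*}
\|u\|_{H^1}^2&:=\|y^{1/2}Du\|^2+\|(1+y)^{1/2}u\|^2,\\
\|u\|_{H^2}^2&:=\|yD^2u\|^2+\|(1+y)Du\|^2+\|(1+y)^{1/2}u\|^2
\end{align*}
are finite.

\begin{defn}[Envelope functions]
We call $m,M\in H^2(\sO,\fw)$ \emph{envelope functions} for \eqref{eq:Obstacle} if
\[
m\le g\le M\ \text{ on }\Gamma_1,\qquad \max\{m,\psi\}\le M\ \text{ on }\sO,\qquad Am\le f\le AM\ \text{ a.e. on }\sO.
\]
\end{defn}

\begin{thm}[Existence, uniqueness, and global regularity]
\label{thm:Main}
There is a constant $\gamma_0>0$, depending only on the coefficients of $A$, such that the following holds for $0<\gamma\le\gamma_0$. Let $f\in L^2(\sO,\fw)$ and $g,\psi\in H^2(\sO,\fw)$, with $\psi\le g$ on $\Gamma_1$. Then \eqref{eq:Obstacle} has exactly one solution $u\in H^2(\sO,\fw)$. It satisfies
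\begin{gather}
\label{eq:MainEstimate}
\|u\|_{H^2}\le C\left(\|f\|+\|g\|_{H^2}+\|\psi\|_{H^2}\right),\\
\label{eq:Neumann}
y^\beta(\rho u_x+\sigma u_y)=0\quad\text{on $\Gamma_0$ in the trace sense},
\end{gather}
where $C$ depends only on the coefficients of $A$ and on $\delta_0,\delta_1,M_1$. If $m,M$ are envelope functions, then
\begin{equation}
\label{eq:Bounds}
\max\{m,\psi\}\le u\le M\quad\text{on }\sO.
\end{equation}
\end{thm}

\begin{rmk}[Comparison with the theorem of Daskalopoulos and Feehan]
Theorem \ref{thm:Main} contains \cite[Theorem 1.6]{DF}. That theorem also assumes the existence of envelope functions and of a barrier function, together with additional weighted integrability of the data. Its conclusion $(1+y)^2u\in L^2(\sO,\fw)$ follows from \eqref{eq:Bounds}, because the same property is assumed there for $m$ and $M$. Its estimate,
\[
\|u\|_{H^2}\le C\left(\|(1+y)f\|+\|(1+y)^{3/2}g\|_{H^2}+\|(1+y)\psi\|_{H^2}+\|(1+y)^2u\|\right),
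\]
follows from \eqref{eq:MainEstimate}, because multiplication by $(1+y)^{-s}$ is bounded on $H^2(\sO,\fw)$ for $s\ge0$.
\end{rmk}

The restriction on $\gamma$ in Theorem \ref{thm:Main} has the form given in \cite[\S1.1]{DF}. Later, \cite[Assumption 2.39]{DF} selects a particular value of $\gamma$, which may exceed our $\gamma_0$. For that value uniqueness can fail (Example \ref{exmp:Gamma}). All the other conclusions hold for every $\gamma$, at the cost of one more paragraph of proof.

\begin{thm}[Existence and global regularity for an arbitrary weight]
\label{thm:AnyGamma}
Let $\gamma>0$ and let $f,g,\psi$ be as in Theorem \ref{thm:Main}. Suppose that $m,M$ are envelope functions and that $ym,yM,yg\in L^2(\sO,\fw)$. Then \eqref{eq:Obstacle} has a solution $u\in H^2(\sO,\fw)$ which satisfies \eqref{eq:Neumann}, \eqref{eq:Bounds}, and
\[
\|u\|_{H^2}\le C\left(\|f\|+\|g\|_{H^2}+\|\psi\|_{H^2}+\|y(u-g)\|\right),
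\]
where $C$ now depends also on an upper bound for $\gamma$.
\end{thm}

\begin{rmk}[The condition $b_1=0$]
This standing assumption of \cite{DF} is presented there as a normalization. It is in fact a restriction: it says that the drift $(r-q,\kappa\theta)$ along $\{y=0\}$ is parallel to the conormal $(\rho\sigma,\sigma^2)$, and no linear automorphism of $\HH$ affects that property. Example \ref{exmp:b1} shows that the theorem would be false without it.
\end{rmk}

\subsection{Survey of previous research}
The proof in \cite{DF} adapts the scheme of Bensoussan and Lions \cite{BL} for non-coercive problems. The operator is first replaced by $A+\lambda(1+y)$, and a penalized equation is solved by Galerkin approximation. The penalty and the added term are then removed by two further limits, and uniqueness is treated with a barrier function. Lamberton and Terenzi \cite{LT} follow a similar route for the parabolic problem. Feehan \cite{Feehan} derives uniqueness from weak maximum principles, under growth conditions on the solutions.

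The central difficulty in the regularity theory is to pass from a bound on $\|y^{1/2}Du\|$ to a bound on $\|Du\|$. Formally, one multiplies the equation by $u_y$, an idea due to Koch \cite[Lemma 4.6.1]{Koch}. In \cite{DF} this is justified by approximation with solutions which are smooth on all of $\bar\sO$, and whose existence is quoted from other work \cite[Theorem 5.2]{DF}. Feehan and Pop \cite[Proposition 3.8]{FP} later proved the estimate away from $\bar\Gamma_1$, using smooth solutions on the half-plane. They observed in \cite[\S1.4]{FP} that it was not clear how to obtain the global estimate unless solutions smooth up to the corners are known to exist.

\subsection{Mathematical highlights and guide to the article}
In \S\ref{sec:Energy} we show that the bilinear form of $A$ itself is coercive for small $\gamma$. The term $\|y^{1/2}v\|^2$, which appears to be missing from the energy, is recovered by a weighted inequality of the kind used by Alziary and Tak\'a\v{c} \cite[Appendix A]{AT} for the parabolic Heston equation. In \S\ref{sec:VI} the Lions--Stampacchia theorem then gives a unique weak solution directly.

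In \S\ref{sec:RegEq} we prove global $H^2$ regularity for the linear equation. The main new step is Proposition \ref{prop:Gradient}, where Koch's multiplier is replaced by a \emph{forward} difference quotient in $y$. This is an admissible test function even at the corners. The error it introduces has a favorable sign by convexity, as in the familiar energy estimate for time-discretized gradient flows. Thus no smooth solutions are required.

In \S\ref{sec:RegVI} a Lewy--Stampacchia inequality turns the variational inequality into a linear equation, and the main theorems follow. Appendix \ref{sec:Examples} contains the two examples mentioned above, which are not used in the proofs.

Beyond textbook real analysis and Sobolev space theory, we quote only the Lions--Stampacchia theorem and the local $H^2$ estimate for uniformly elliptic equations. No result of \cite{DF} is used.

\subsection{Notation and conventions}
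Constants $c,C>0$ depend only on the coefficients of $A$, on $\delta_0,\delta_1,M_1$, and on an upper bound for $\gamma$. We write $B(z,R)$ for an open disk, $e_1,e_2$ for the coordinate vectors, and $v^+=\max\{v,0\}$.

On bounded sets at positive distance from $\{y=0\}$, the weighted spaces are ordinary Sobolev spaces and $\Gamma_1$ is a $C^2$ boundary. Hence elements of $H^1(\sO,\fw)$ have traces on $\Gamma_1$, the operation $v\mapsto v^+$ preserves $H^1(\sO,\fw)$ and commutes with the trace, and elements of $H^2(\sO,\fw)$ are continuous on $\sO\cup\Gamma_1$. We set
\[
V:=\{v\in H^1(\sO,\fw):v=0\text{ on }\Gamma_1\},\qquad \|v\|_V:=\|v\|_{H^1}.
\]
This is a Hilbert space whose elements, extended by zero, belong to $W^{1,2}_{\mathrm{loc}}(\HH)$.

\section{Energy estimates}
\label{sec:Energy}
We recall the bilinear form of \cite{DF} in \S\ref{subsec:Form} and prove that it is coercive in \S\ref{subsec:Coercive}.

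\subsection{The bilinear form and integration by parts}
\label{subsec:Form}
Put $a_1:=\kappa\rho/\sigma-1/2$ and
\[
S:=\frac12\begin{pmatrix}1&\rho\sigma\\ \rho\sigma&\sigma^2\end{pmatrix},\qquad
Q(\xi):=S\xi\cdot\xi,\qquad \bd:=-\gamma\sign(x)Se_1-a_1e_1.
\]
The matrix $S$ is positive definite. Since $D(y\fw)=(-\gamma\sign(x)y,\ \beta-\mu y)\,\fw$, we have
\begin{equation}
\label{eq:DivForm}
Au=-\fw^{-1}\Div(y\fw\,SDu)+y\,\bd\cdot Du+ru-b_1u_x,
\end{equation}
and the last term vanishes by Assumption \ref{assump:Coeff}. The form
\[
a(u,v):=\int_\sO\bigl(y\,SDu\cdot Dv+y(\bd\cdot Du)v+ruv\bigr)\fw\,dx\,dy
\]
is bounded on $H^1(\sO,\fw)$ and satisfies $a(v,v^+)=a(v^+,v^+)$. The operator $A$ is bounded from $H^2(\sO,\fw)$ to $L^2(\sO,\fw)$.

\begin{lem}[Integration by parts]
For $u\in H^2(\sO,\fw)$ and $v\in V$,
\begin{align}
\label{eq:Green}
a(u,v)&=(Au,v),\\
\label{eq:IBPx}
2(yv_x,v)&=\gamma(\sign(x)yv,v),\\
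\label{eq:IBPy}
\mu\|y^{1/2}v\|^2&=\beta\|v\|^2+2(yv_y,v).
\end{align}
\end{lem}

\begin{proof}
For a vector field $X\in W^{1,1}_{\mathrm{loc}}(\HH;\RR^2)$,
\begin{equation}
\label{eq:Div}
\int_\HH\Div X=0\quad\text{whenever}\quad \Div X,\ (1+1/y)|X|\in L^1(\HH).
\end{equation}
To see this, choose $\zeta_n\in C_0^\infty(\HH)$ with $0\le\zeta_n\le1$, $\zeta_n=1$ on $[-n,n]\times[1/n,n]$, and $|D\zeta_n|\le C(1+1/y)$. Then apply dominated convergence to $\int\zeta_n\Div X=-\int D\zeta_n\cdot X$. The three identities are \eqref{eq:Div} for the fields $y\fw v\,SDu$, $y\fw v^2e_1$, and $y\fw v^2e_2$, extended by zero. In each case the integrability conditions follow from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Coercivity}
\label{subsec:Coercive}
The parameter $\lambda$ below is needed only for Theorem \ref{thm:AnyGamma}. For Theorem \ref{thm:Main}, one may read $\lambda=0$ throughout.

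\begin{prop}[Coercivity of the Heston bilinear form]
\label{prop:Coercive}
There are $\nu,\gamma_0>0$, depending only on the coefficients of $A$, such that
\begin{equation}
\label{eq:Coercive}
a_\lambda(v,v)\ge\nu\|v\|_V^2\quad\text{for all }v\in V,
\end{equation}
where $a_\lambda(u,v):=a(u,v)+\lambda(yu,v)$, with $\lambda:=0$ if $\gamma\le\gamma_0$ and $\lambda:=\nu\gamma^2/(4\gamma_0^2)$ otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:IBPy} and Young's inequality,
\[
\|y^{1/2}v\|^2\le\frac{2\beta}{\mu}\|v\|^2+\frac4{\mu^2}\|y^{1/2}v_y\|^2.
\]
As $r>0$, it follows that $\int_\sO(yQ(Dv)+rv^2)\fw\ge2\nu\|v\|_V^2$ for some $\nu>0$ independent of $\gamma$ and $\sO$. By \eqref{eq:IBPx}, both parts of the drift term carry a factor $\gamma$, so
\[
|(y\,\bd\cdot Dv,v)|\le C_0\gamma\|v\|_V\|y^{1/2}v\|,
\]
where $C_0>0$ depends only on the coefficients. Set $\gamma_0:=\nu/C_0$. In both cases the right-hand side is at most $\nu\|v\|_V^2+\lambda\|y^{1/2}v\|^2$.
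\end{proof}

\section{Existence and uniqueness for the variational inequality}
\label{sec:VI}
In this section we construct weak solutions and compare them with envelope functions. Let $f,\psi$ be as in Theorem \ref{thm:Main}, with $g=0$. The set $\KK:=\{v\in V:v\ge\psi\}$ is closed and convex, and it contains $\psi^+$. The weak form of \eqref{eq:Obstacle} is
\begin{equation}
\label{eq:VI}
u\in\KK,\qquad a(u,v-u)\ge(f,v-u)\quad\text{for all }v\in\KK.
\end{equation}

The Lions--Stampacchia theorem \cite{LionsStampacchia} applies to any bounded, coercive bilinear form on a real Hilbert space and any non-empty, closed, convex subset. For $a_\lambda$ and $\KK$, it states that each $F\in V'$ determines exactly one $u_F\in\KK$ with
\begin{equation}
\label{eq:VIlambda}
a_\lambda(u_F,v-u_F)\ge F(v-u_F)\quad\text{for all }v\in\KK.
\end{equation}
Call $U\in H^1(\sO,\fw)$ a \emph{supersolution} for $F$ if $U\ge\psi$ on $\sO$, $U\ge0$ on $\Gamma_1$, and $a_\lambda(U,v)\ge F(v)$ for all $0\le v\in V$. Call it a \emph{subsolution} if $U\le0$ on $\Gamma_1$ and $a_\lambda(U,v)\le F(v)$ for all such $v$.

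\begin{lem}[Comparison principle]
\label{lem:Comparison}
The function $u_F$ is a supersolution for $F$. It lies below every supersolution and above every subsolution.
\end{lem}

\begin{proof}
The first claim holds because $u_F+v\in\KK$ when $0\le v\in V$. If $U$ is a supersolution, then $w:=(u_F-U)^+\in V$ and $u_F-w\in\KK$, so $a_\lambda(u_F,w)\le F(w)\le a_\lambda(U,w)$. If $U$ is a subsolution, then $w:=(U-u_F)^+\in V$ and $a_\lambda(U,w)\le F(w)\le a_\lambda(u_F,w)$. Either way $a_\lambda(w,w)\le0$, and so $w=0$.
\end{proof}

\begin{prop}[Solvability of the variational inequality]
\label{prop:VI}
If $\gamma\le\gamma_0$, then \eqref{eq:VI} has exactly one solution, and it lies between any envelope functions $m,M$. If $\gamma$ is arbitrary and $m,M$ are envelope functions, then \eqref{eq:VI} has a solution with $m\le u\le M$.
\end{prop}

\begin{proof}
If $\gamma\le\gamma_0$, then \eqref{eq:VI} is \eqref{eq:VIlambda} with $F=(f,\cdot)$. By \eqref{eq:Green}, $m$ is a subsolution and $M$ is a supersolution. This proves the first statement.

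For the second we use monotone iteration, as in \cite{BL,DF}. For measurable $w$ with $m\le w\le M$, set $F_w:=(f+\lambda yw,\cdot)\in V'$ and $Tw:=u_{F_w}$. Lemma \ref{lem:Comparison} gives $m\le Tw\le M$. It also gives $Tw\le Tw'$ when $w\le w'$, since $Tw'$ is then a supersolution for $F_w$. Hence $T^nM$ decreases to a function $u$ between $m$ and $M$, and $\|y^{1/2}(T^nM-u)\|\to0$ by dominated convergence. Testing the inequalities for $Tw$ and $Tw'$ against each other and adding yields $\nu\|Tw-Tw'\|_V\le\lambda\|y^{1/2}(w-w')\|$. Therefore $T^{n+1}M\to Tu$, so $u=Tu$, which is \eqref{eq:VI}.
\end{proof}

\section{Regularity for the variational equation}
\label{sec:RegEq}
Throughout this section, $u\in V$ and $F\in L^2(\sO,\fw)$ satisfy
\begin{equation}
\label{eq:VE}
a(u,v)=(F,v)\quad\text{for all }v\in V,\qquad\text{and}\qquad N:=\|F\|+\|\lambda yu\|<\infty.
\end{equation}
Thus $N=\|F\|$ when $\gamma\le\gamma_0$. We bound $yDu$ in \S\ref{subsec:Infinity}, $Du$ in \S\ref{subsec:Gradient}, and $yD^2u$ in \S\ref{subsec:Hessian}.

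\subsection{First-order derivatives away from the degenerate boundary}
\label{subsec:Infinity}
We test with a truncation of $(1+y)u$; compare \cite[Proposition 5.1]{DF}.

\begin{lem}[Weighted energy estimate]
\label{lem:Weighted}
One has $\|u\|_V+\|yDu\|\le CN$.
\end{lem}

\begin{proof}
By \eqref{eq:VE}, $a_\lambda(u,v)\le N\|v\|$ for $v\in V$. Taking $v=u$ gives $\|u\|_V\le N/\nu$. Next let $\eta:=\min\{1+y,n\}^{1/2}$ for $n\ge1$. Then $|D\eta|\le\eta|D\eta|\le1/2$, multiplication by $\eta$ preserves $V$, and $\|\eta^2u\|\le\|\eta u\|_V$. The product rule gives
\begin{align*}
\nu\|\eta u\|_V^2\le a_\lambda(\eta u,\eta u)
&=a_\lambda(u,\eta^2u)+\int_\sO\bigl(Q(D\eta)+\eta\,\bd\cdot D\eta\bigr)yu^2\fw\\
&\le N\|\eta u\|_V+CN^2.
\end{align*}
Hence $\|y^{1/2}\eta Du\|\le\|\eta u\|_V+\|u\|_V\le CN$. Let $n\to\infty$.
\end{proof}

\subsection{First-order derivatives up to the degenerate boundary}
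\label{subsec:Gradient}
This is the key step. It exploits the fact that $\Gamma_1$ is vertical near $\Gamma_0$, so that a shift in $y$ respects the Dirichlet condition.

\begin{prop}[Gradient estimate up to the corners]
\label{prop:Gradient}
One has $\|Du\|\le CN$.
\end{prop}

\begin{proof}
Let $\delta:=\min\{1,\delta_0\}/3$. Lemma \ref{lem:Weighted} controls $Du$ on $\{y\ge\delta\}$. In this proof, an unadorned integral is taken over $\Gamma_0\times(0,3\delta)$ with respect to $e^{-\gamma|x|}\,dx\,dy$. On that set, $e^{-\mu y}$ is comparable to $1$.

Let $\zeta(y)$ be the continuous function equal to $1$ for $y\le\delta$, equal to $0$ for $y\ge2\delta$, and affine in between. Define $\phi:=y^\beta\zeta$ and $\omega:=y^{\beta-1}$ on $(0,2\delta)$, and let both vanish elsewhere on $\RR$. For $0<h<\delta$, set
\[
\partial_hu(x,y):=\frac{u(x,y+h)-u(x,y)}h,\qquad
\omega_h(y):=\frac1h\int_{y-h}^y\omega(t)\,dt,\qquad
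E_h:=\int\omega_h|Du|^2.
\]
Since $\omega_h\le y^\beta/(\beta h)$ and $u\in V$, the number $E_h$ is finite. We shall bound it independently of $h$.

\medskip\noindent\textbf{Step 1.} \emph{The test function.}
The quotient $\partial_hu$ is the mean of $u_y$ over $(y,y+h)$. By Jensen's inequality and Fubini's theorem,
\begin{equation}
\label{eq:Jensen}
\int\omega|\partial_hu|^2\le\int\omega_hu_y^2\le E_h.
\end{equation}
Let $v:=-e^{\mu y}\zeta\,\partial_hu$, extended by zero for $y\ge2\delta$. By \eqref{eq:Jensen} and the inequality $y^\beta\le(y+h)^\beta$, we have $v\in H^1(\sO,\fw)$. By Assumption \ref{assump:Domain}(1), $v$ vanishes on $\Gamma_1$. Insert $v$ in \eqref{eq:VE} and keep on the left only the term containing $\partial_hDu$. With Lemma \ref{lem:Weighted} and \eqref{eq:Jensen}, this gives
\begin{equation}
\label{eq:Upper}
-\int\phi\,SDu\cdot\partial_hDu\le C\int\omega\bigl(|F|+y|Du|+|u|\bigr)|\partial_hu|\le CNE_h^{1/2}.
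\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Convexity.}
We have $\partial_h[Q(Du)]=2SDu\cdot\partial_hDu+hQ(\partial_hDu)$, and the last term is non-negative. Dropping it and shifting the variable $y$, we find
\[
-2\int\phi\,SDu\cdot\partial_hDu\ \ge\ -\int\phi\,\partial_h[Q(Du)]\ =\ \int\frac{\phi(y)-\phi(y-h)}h\,Q(Du).
\]
These integrals converge absolutely because $0\le\phi(y),\phi(y-h)\le y^\beta$. The function $\phi$ is absolutely continuous on $\RR$, with $\phi'\ge\beta\omega-C1_{(\delta,2\delta)}$. The last quotient is therefore at least $\beta\omega_h-C1_{(\delta,3\delta)}$, and the last integral is at least $cE_h-CN^2$.

Combining this with \eqref{eq:Upper} gives $cE_h\le CN^2+CNE_h^{1/2}$, and hence $E_h\le CN^2$. As $h\downarrow0$, $\omega_h\to y^{\beta-1}$ pointwise on $(0,\delta)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Second-order derivatives}
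\label{subsec:Hessian}
What remains is uniformly elliptic theory at the scale $\min\{1,y\}$. Let $\Omega_s$ denote either the disk $B(0,s)$ or the half-disk $B(0,s)\cap\{x>0\}$. Let $s\le1$, and let $Pv=\Div(\tilde SDv)$ be uniformly elliptic on $\Omega_{2s}$, with $\tilde S$ symmetric and $C^1$. Suppose that $v\in W^{1,2}(\Omega_{2s})$, that $Pv\in L^2(\Omega_{2s})$ and, for the half-disk, that $v=0$ on the flat side. Then $v\in W^{2,2}(\Omega_s)$ and
\begin{equation}
\label{eq:Classical}
\int_{\Omega_s}|D^2v|^2\le C\int_{\Omega_{2s}}\left(|Pv|^2+s^{-2}|Dv|^2\right),
\end{equation}
where $C$ depends only on the ellipticity constant and the $C^1$ norm of $\tilde S$. For $s=1$, with $v^2$ added on the right, this is the classical estimate in \cite[\S6.3.1, Theorem 1, and \S6.3.2, proof of Theorem 4]{Evans}. The Poincar\'e inequality removes $v^2$ (for the disk, first subtract the mean of $v$), and scaling gives the general case.

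\begin{thm}[Global $H^2$ regularity for the variational equation]
\label{thm:Linear}
If \eqref{eq:VE} holds, then $u\in H^2(\sO,\fw)$, $Au=F$ a.e. on $\sO$, and $\|u\|_{H^2}\le CN$.
\end{thm}

\begin{proof}
Let $Lu:=\Div(SDu)$. Test \eqref{eq:VE} with $\chi/(y\fw)$, where $\chi\in C_0^\infty(\sO)$. By \eqref{eq:DivForm}, we obtain, in the sense of distributions,
\[
yLu=-F-(r-q-y/2)u_x-\kappa(\theta-y)u_y+ru.
\]
Lemma \ref{lem:Weighted} and Proposition \ref{prop:Gradient} thus give $\|yLu\|+\|(1+y)Du\|+\|u\|_V\le CN$. It suffices to prove that
\begin{equation}
\label{eq:Hessian}
\|yD^2u\|\le C\bigl(\|yLu\|+\|(1+y)Du\|\bigr).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{A local estimate.}
Let $\Lambda:=\max\{1,2M_1\}$, which bounds the operator norms of $D\Phi_j$ and $D\Psi_j$. Put $K:=8\Lambda^2$ and $\eps:=\min\{1,\delta_0,\delta_1\}/(4K)$. For $z=(x,y)\in\sO$ and $R=R(z):=\eps\min\{1,y\}$, we claim that
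\begin{equation}
\label{eq:Local}
\int_{\sO\cap B(z,R)}|D^2u|^2\le C\int_{\sO\cap B(z,KR)}\left(|Lu|^2+R^{-2}|Du|^2\right).
\end{equation}
If $B(z,2R)\subset\sO$, this follows from \eqref{eq:Classical}. Otherwise $B(z,2R)$ contains a point $z_*\in\Gamma_1$. If $y\le\delta_0/2$, translate $B(z,KR)$ and $u$ vertically, keeping $R$ fixed, until the center has height $2\delta_0/3$. The disk stays in $\{0<y<\delta_0\}$, so neither $L$ nor the shape of $\sO\cap B(z,KR)$ changes. We may therefore assume that $z\in\Psi_j(B(0,1/2))$ for some $j$.

A segment from $z$ of length less than $1/(2\Lambda)$ cannot leave $U_j$, since its image under $\Phi_j$ stays in a compact subset of the unit disk. Thus $B(z,2R)\subset U_j$. The point $w_*:=\Phi_j(z_*)$ lies on the flat side of the half-disk, and with $s:=3\Lambda R$ we have
\[
\Phi_j(B(z,R))\subset B(w_*,s),\qquad B(w_*,2s)\subset B(0,3/4),\qquad \Psi_j(B(w_*,2s))\subset B(z,KR).
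\]
The function $v=u\circ\Psi_j$ satisfies $Pv=J\,(Lu)\circ\Psi_j$, where $J=|\det D\Psi_j|$ and $\tilde S=J\,(D\Phi_j\,S\,D\Phi_j^{T})\circ\Psi_j$. Applying \eqref{eq:Classical} on the half-disks centered at $w_*$ and changing variables back proves \eqref{eq:Local}.

\medskip\noindent\textbf{Step 2.} \emph{Summation.}
Vitali's covering lemma gives countably many points $z_i=(x_i,y_i)\in\sO$, with $R_i:=R(z_i)$, such that the disks $B(z_i,R_i/5)$ are disjoint and the disks $B(z_i,R_i)$ cover $\sO$. Since $KR_i\le\min\{1,y_i\}/4$, each of $y$, $\min\{1,y\}$, and $\fw$ is comparable on $B(z_i,KR_i)$ to its value at $z_i$. In particular, those disks $B(z_i,KR_i)$ which contain a given point have comparable radii, and a comparison of areas bounds their number. Multiply \eqref{eq:Local} at $z_i$ by $y_i^2\fw(z_i)$, use $y_i/R_i\le(1+y_i)/\eps$, and sum over $i$. The result is \eqref{eq:Hessian}.
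\end{proof}

\section{Regularity for the variational inequality}
\label{sec:RegVI}
In \S\ref{subsec:LS} we show that a solution to \eqref{eq:VI} solves a linear equation with source in $L^2(\sO,\fw)$. The main theorems are deduced in \S\ref{subsec:Proofs}.

\subsection{Reduction to the variational equation}
\label{subsec:LS}
Inequalities of the following type go back to Lewy and Stampacchia \cite{LewyStampacchia}. It is known that they can be proved without penalization \cite{Gustafsson}, and the truncation below is in the spirit of the linearization method of Fuchs \cite{Fuchs}.

\begin{prop}[Lewy--Stampacchia inequality]
\label{prop:LS}
If $u$ solves \eqref{eq:VI}, there is a $G\in L^2(\sO,\fw)$ such that
\[
a(u,v)=(f+G,v)\quad\text{for all }v\in V,\qquad 0\le G\le(A\psi-f)1_{\{u=\psi\}}\quad\text{a.e. on }\sO.
\]
\end{prop}

\begin{proof}
Let $\ell(v):=a(u,v)-(f,v)$. Fix $0\le v\in V$; then $\ell(v)\ge0$. For $t>0$, put $v_t:=(v-(u-\psi)/t)^+$. Then $0\le v_t\le v$, so $v_t\in V$, and $v_t\to v1_{\{u=\psi\}}$ pointwise as $t\downarrow0$. Because $u-t(v-v_t)=\max\{u-tv,\psi\}\in\KK$, we obtain from \eqref{eq:VI} and \eqref{eq:Green} that
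\[
\ell(v)\le\ell(v_t)=a(u-\psi,v_t)+(A\psi-f,v_t).
\]
Since $a(v-(u-\psi)/t,v_t)=a(v_t,v_t)$, the inequality \eqref{eq:Coercive} gives
\begin{align*}
t^{-1}a(u-\psi,v_t)&=a(v,v_t)-a(v_t,v_t)\\
&\le C\|v\|_V\|v_t\|_V-\nu\|v_t\|_V^2+\lambda\|y^{1/2}v\|^2\le C\|v\|_V^2.
\end{align*}
Letting $t\downarrow0$ and using dominated convergence, we conclude that
\begin{equation}
\label{eq:LS}
0\le\ell(v)\le\bigl((A\psi-f)1_{\{u=\psi\}},v\bigr)\quad\text{for }0\le v\in V.
\end{equation}
Consequently $|\ell(v)|\le\ell(|v|)\le\|A\psi-f\|\,\|v\|$ for every $v\in V$, and so $\ell=(G,\cdot)$ for some $G\in L^2(\sO,\fw)$. The bounds on $G$ follow from \eqref{eq:LS} with $0\le v\in C_0^\infty(\sO)$.
\end{proof}

\subsection{Proofs of the main theorems}
\label{subsec:Proofs}
As noted in \cite{DF}, the boundary property \eqref{eq:Neumann} is shared by all elements of $H^2(\sO,\fw)$. Here is a direct proof.

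\begin{lem}[Weighted trace of the gradient]
\label{lem:Trace}
If $u\in H^2(\sO,\fw)$, then $y^\beta Du(\cdot,y)\to0$ in $Z:=L^2(\Gamma_0,e^{-\gamma|x|}dx)$ as $y\downarrow0$.
\end{lem}

\begin{proof}
Let $W(y):=y^\beta Du(\cdot,y)$. Since $y^{\beta-1}$ is integrable near $0$, the Cauchy--Schwarz inequality gives
\[
\int_0^{\delta_0}\left(\|W'\|_Z+\frac{\|W\|_Z}y\right)dy
\le C\int_0^{\delta_0}\left(\|Du\|_Z+y\|D^2u\|_Z\right)y^{\beta-1}\,dy\le C\|u\|_{H^2}.
\]
The first term on the left shows that $W$ has a limit in $Z$ at $y=0$. The second forces that limit to be zero.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:Main} and \ref{thm:AnyGamma}]
Subtracting $g$ from $u,\psi,m,M$ and $Ag$ from $f$, we may assume that $g=0$.

Proposition \ref{prop:VI} provides a solution $u$ to \eqref{eq:VI}, which satisfies \eqref{eq:Bounds} almost everywhere. By Proposition \ref{prop:LS}, it satisfies \eqref{eq:VE} with $F=f+G$, and $\|F\|\le C(\|f\|+\|\psi\|_{H^2})$. Here $N$ is finite because $\lambda=0$ in Theorem \ref{thm:Main}, while $|yu|\le|ym|+|yM|$ in Theorem \ref{thm:AnyGamma}. Theorem \ref{thm:Linear} now gives $u\in H^2(\sO,\fw)$, the asserted estimates, and $Au-f=G$. Since $G\ge0$, and $G=0$ where $u>\psi$, the function $u$ solves \eqref{eq:Obstacle}. The bounds \eqref{eq:Bounds} hold everywhere by continuity, and Lemma \ref{lem:Trace} gives \eqref{eq:Neumann}.

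Finally, let $\tilde u\in H^2(\sO,\fw)$ be any solution to \eqref{eq:Obstacle}. Then $\tilde u\in\KK$ and $(A\tilde u-f)(\tilde u-\psi)=0$ a.e. By \eqref{eq:Green}, for every $v\in\KK$,
\[
a(\tilde u,v-\tilde u)-(f,v-\tilde u)=(A\tilde u-f,v-\psi)\ge0.
\]
Thus $\tilde u$ solves \eqref{eq:VI}. When $\gamma\le\gamma_0$, Proposition \ref{prop:VI} yields $\tilde u=u$.
\end{proof}

\appendix
\section{Necessity of the conditions on the weight and the coefficients}
\label{sec:Examples}
The following examples show that neither the smallness of $\gamma$ nor the condition $b_1=0$ can be removed from Theorem \ref{thm:Main}, even under the additional hypotheses of \cite[Theorem 1.6]{DF}. When $g=0$, those hypotheses ask for envelope functions $m,M$ and for a barrier $\varphi\in H^2(\sO,\fw)$ with
\[
\varphi\ge0\text{ on }\Gamma_1,\qquad A\varphi\ge0,\qquad A(m+\varphi)>0,\qquad
\operatorname*{ess\,sup}_\sO\frac{(1+y)(M+\varphi)}{A(m+\varphi)}<\infty.
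\]
They also include integrability conditions. These hold in both examples, because each of $f,\psi,m,M,\varphi$, multiplied by any power of $1+y$, lies in $H^2(\sO,\fw)\cap L^p(\sO,\fw)$ for some $p>2$.

\begin{exmp}[Non-uniqueness when $\gamma$ is not small]
\label{exmp:Gamma}
Take $\sO=\HH$, $\rho=0$, $\sigma=\kappa=\theta=1$, and $q=r\in(0,1)$, so that $b_1=0$ and $\beta=\mu=2$. Let $s\in(0,2r)$ solve $s+s^2=2r-r^2$. Then $U:=e^{-sx+ry}$ satisfies $AU=0$, and it has the integrability just described whenever $\gamma\ge4r$. Choose
\[
f=g=M=0,\qquad \psi=m=-U,\qquad \varphi=e^{ry/2}.
\]
Since $A\varphi\ge r(1+y)\varphi/4$, the barrier conditions hold. Yet $-tU$ solves \eqref{eq:Obstacle} and satisfies \eqref{eq:Bounds} for every $t\in[0,1]$. Any threshold for uniqueness must therefore tend to zero with $r$. For these coefficients, the value of $\gamma$ selected in \cite[Proposition 2.36 and Assumption 2.39]{DF} does not depend on $r$.
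\end{exmp}

\begin{exmp}[Loss of regularity at a corner when $b_1\ne0$]
\label{exmp:b1}
Take $\sO=(0,1)\times(0,\infty)$, $\rho=q=0$, $\sigma=\kappa=1$, and $\theta=1/4$. Then $\beta=1/2$, $b_1=r$, and
\[
Av=-\tfrac y2\Delta v+\tfrac y2v_x-(\tfrac14-y)v_y-r(v_x-v).
\]
As $x$ is bounded, the spaces do not depend on $\gamma$, and we compute with $\gamma=0$. Let $t:=x+y$ and $W:=\chi(t)\,xt^{-3/4}$, where $\chi\ge0$ is smooth, equals $1$ for $t\le1/8$, and vanishes for $t\ge1/2$. Then $W\in V$, and for $t\le1/8$,
\[
W_x-W\ge\tfrac18t^{-3/4},\qquad |DW|+y|D^2W|\le C_1t^{-3/4},
\]
with an absolute constant $C_1$. Fix $r\ge1$ so large that $AW\le0$ for $t\le1/8$. Then $AW\le k$ on $\sO$ for some constant $k>0$. Choose
\[
f=k,\qquad g=m=0,\qquad \psi=-1,\qquad M=k/r,\qquad \varphi=e^{y/2}.
\]
Since $A\varphi\ge(1+y)\varphi/4$, the barrier conditions hold.

Suppose that $u\in H^2(\sO,\fw)$ satisfies \eqref{eq:Obstacle} and \eqref{eq:Bounds}. Then $u\ge0>\psi$, so $Au=k$. The function $v:=(W-u)^+\in V$ is bounded and has bounded support. As $t^{-3/4}\fw$ is integrable, \eqref{eq:Div} applies to $y\fw v\,SD(W-u)$, and \eqref{eq:DivForm} gives
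\[
0\ge\int_\sO A(W-u)\,v\,\fw=\int_\sO\bigl(yQ(Dv)+rv^2\bigr)\fw-\int_\sO(a_1y+b_1)vv_x\,\fw.
\]
The last integral vanishes upon integration in $x$. Hence $v=0$, that is, $u\ge W$. For almost every $y<1/16$ it follows that
\[
\int_0^yu_x(x,y)^2\,dx\ge\frac{u(y,y)^2}{y}\ge2^{-3/2}y^{-1/2}.
\]
Multiplying by $y^{\beta-1}=y^{-1/2}$ and integrating in $y$ gives $\|u_x\|=\infty$, a contradiction.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AT} B.~Alziary and P.~Tak\'a\v{c}, \emph{On the Heston model with stochastic volatility: analytic solutions and complete markets}, arXiv:1711.04536.

\bibitem{BL} A.~Bensoussan and J.-L.~Lions, \emph{Applications of variational inequalities in stochastic control}, North-Holland, Amsterdam, 1982.

\bibitem{DF} P.~Daskalopoulos and P.~M.~N.~Feehan, \emph{Existence, uniqueness, and global regularity for degenerate elliptic obstacle problems in mathematical finance}, arXiv:1109.1075 (2011).

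\bibitem{Evans} L.~C.~Evans, \emph{Partial differential equations}, second ed., American Mathematical Society, Providence, RI, 2010.

\bibitem{Feehan} P.~M.~N.~Feehan, \emph{Maximum principles for boundary-degenerate second-order linear elliptic differential operators}, Comm. Partial Differential Equations \textbf{38} (2013), 1863--1935; arXiv:1204.6613.

\bibitem{FP} P.~M.~N.~Feehan and C.~A.~Pop, \emph{Degenerate-elliptic operators in mathematical finance and higher-order regularity for solutions to variational equations}, Adv. Differential Equations \textbf{20} (2015), 361--432; arXiv:1208.2658.

\bibitem{Fuchs} M.~Fuchs, \emph{H\"older continuity of the gradient for degenerate variational inequalities}, Nonlinear Anal. \textbf{15} (1990), 85--100.

\bibitem{Gustafsson} B.~Gustafsson, \emph{A simple proof of the regularity theorem for the variational inequality of the obstacle problem}, Nonlinear Anal. \textbf{10} (1986), 1487--1490.

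\bibitem{Heston} S.~L.~Heston, \emph{A closed-form solution for options with stochastic volatility with applications to bond and currency options}, Rev. Financial Studies \textbf{6} (1993), 327--343.

\bibitem{Koch} H.~Koch, \emph{Non-Euclidean singular integrals and the porous medium equation}, Habilitation thesis, University of Heidelberg, 1999.

\bibitem{LT} D.~Lamberton and G.~Terenzi, \emph{Variational formulation of American option prices in the Heston model}, SIAM J. Financial Math. \textbf{10} (2019), 261--308; arXiv:1711.11311.

\bibitem{LewyStampacchia} H.~Lewy and G.~Stampacchia, \emph{On the smoothness of superharmonics which solve a minimum problem}, J. Analyse Math. \textbf{23} (1970), 227--236.

\bibitem{LionsStampacchia} J.-L.~Lions and G.~Stampacchia, \emph{Variational inequalities}, Comm. Pure Appl. Math. \textbf{20} (1967), 493--519.

\end{thebibliography}

\end{document}
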